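\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\given}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{{\hat\varepsilon}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Location--scale score estimation for average partial effects:\\
a short proof using projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubly robust inference on an average partial effect requires an estimate of the
conditional score of one predictor given the others. Klyne and Shah proved that,
in a location--scale model, the error of a residual-based estimate is at most of
the order of three errors added together: those for the mean, the scale and a
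univariate score. We give a short, self-contained proof of this theorem. The
score of the estimated residual is an orthogonal projection, so the result
follows from Pythagoras' theorem and a Lipschitz estimate. The bound obtained is
explicit and non-asymptotic, and it dispenses with several of the original
assumptions, including sub-Gaussian noise. We also give a short proof of their
resmoothing theorem, with a fourth moment condition on the score replacing the
Lipschitz condition.
\end{abstract}

\section{Introduction}

When a flexible regression of a response $Y$ on predictors $(X,Z)$ has been
fitted, one often wants to report the role of $X\in\R$ as a single number.
Writing $f(x,z):=\E(Y\given X=x,Z=z)$, a classical choice
\citep{stoker1986} is the average partial effect
\[
  \theta:=\E\Big[\frac{\partial}{\partial x}f(X,Z)\Big].
\]
Its efficient influence function \citep{newey1993} involves $f$, the derivative
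of $f$, and the conditional score
$\rho(x,z):=\frac{\partial}{\partial x}\log p(x\given z)$. Double machine
learning \citep{chernozhukov2018} therefore calls for estimates of all three.
The score is the least familiar of these. There are good univariate estimators
\citep{cox1985}, but nonparametric rates deteriorate quickly with the dimension
\citep{wibisono2024}.

\citet{klyne2023}, henceforth KS, get around this by modelling
$X=m(Z)+\sigma(Z)\eps$, with $\eps$ independent of $Z$, and applying a
univariate score estimator to standardised residuals. The result announced in
their abstract, their Theorem~7, says that errors in estimating $m$ and $\sigma$
contribute only additively to the error in estimating $\rho$. We regard this as
their main theorem. Their other principal result, Theorem~3, says that Gaussian
smoothing of an arbitrary estimate of $f$ gives a consistent derivative estimate
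without harming the rate for $f$. Both are used to verify the conditions of a
standard central limit theorem (their Theorem~2), which we do not revisit.

The only proof of the main theorem that we know of is the original one. It
writes the score of the residual as a ratio of two integrals, compares this
pointwise with the score of $\eps$, and separately bounds its derivative. The
comparison produces density ratios, which are bounded by exponentials of
quadratics in $\eps$ and in its score. To integrate these, KS assume that $\eps$
is sub-Gaussian and that the scale error is uniformly small, prove that a
Lipschitz score is sub-Gaussian, and tune several H\"older exponents. The
sub-Gaussianity step has since been sharpened
\citep{altschuler2024,chewi2025}, but this leaves the other steps in place.

\subsection{Our contributions and organisation of the paper}

In Section~\ref{sec:score} we obtain the main theorem without any of these
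steps. The score of the residual is the best predictor, among all functions of
the residual, of the rescaled conditional score. To bound its error it is
therefore enough to exhibit one good predictor, and the score of $\eps$
evaluated at the residual serves. The complete proof consists of
Lemma~\ref{lem:proj} and Appendix~\ref{app:main}. The same argument gives the
known-family and location-family results, Theorems~6 and~8 of KS.

The projection property of scores is classical. It underlies the Fisher
information inequalities of \citet{stam1959} and \citet{blachman1965} (see also
\citealp{johnson2004}), as well as denoising and target score matching
\citep{vincent2011,debortoli2024}. The closest argument we know is in
\citet[proof of Thm.~45]{baliga2026}, who likewise compares a conditional
expectation with a Lipschitz score evaluated at a perturbed point, the
perturbation being additive Gaussian noise. Our contribution is to recognise
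that estimated location--scale residuals have this structure, and that it yields
the whole theorem under weaker assumptions.

Section~\ref{sec:resmooth} treats the resmoothing theorem by a separate short
argument, and Section~\ref{sec:disc} contains a discussion. The theorems are
proved in the appendix. No result of KS is used in any proof.

\subsection{Notation}

We largely keep the notation of KS. The pair $(X,Z)$ takes values in
$\R\times\mathcal Z$, for a measurable space $\mathcal Z$, and the distribution
$P$ ranges over a class $\cP$. All estimates are measurable functions built from
training data $D^{(n)}$ independent of $(X,Z)$, and we suppress their dependence
on $n$. \emph{Expectations are taken under $P$ conditionally on $D^{(n)}$}, and
$\|U\|:=(\E U^2)^{1/2}$. A bound involving an infinite quantity on its
right-hand side is read as trivially true.

The score of a positive, locally absolutely continuous density $p$ on $\R$ is
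$p'/p$. For functions of $(x,z)$, primes denote derivatives in $x$. We write
$U_n=O_\cP(V_n)$ if $U_n=V_nR_n$ with
$\lim_{M\to\infty}\limsup_n\sup_{P\in\cP}\mathbb P_P(|R_n|>M)=0$, and
$U_n=o_\cP(1)$ if $U_n\to0$ in probability uniformly over $\cP$.

\section{Score estimation}\label{sec:score}

We begin with the classical projection property, in the form we need.

\begin{lemma}\label{lem:proj}
Suppose that, given $Z=z$, the random variable $T$ has a positive, continuously
differentiable density $q_z$, and that $S:=q_Z'(T)/q_Z(T)$ is square-integrable.
Then the density $q(t):=\E q_Z(t)$ of $T$ is positive and absolutely continuous,
and its score $s$ satisfies, for all measurable $g,g_0:\R\to\R$,
\[
  \|S-g(T)\|^2\le\|S-g_0(T)\|^2+\|s(T)-g(T)\|^2.
\]
\end{lemma}

\begin{proof}
Pick $t_0$ with $q(t_0)<\infty$ and take expectations in
$q_Z(t)=q_Z(t_0)+\int_{t_0}^tq_Z'$. As $\E\int|q_Z'|=\E|S|<\infty$, Fubini's
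theorem shows that $q$ is absolutely continuous with $q'(t)=\E q_Z'(t)$ almost
everywhere. Hence, for bounded measurable $\phi$,
\[
  \E[S\phi(T)]=\int\phi(t)\,\E q_Z'(t)\,dt=\int\phi(t)q'(t)\,dt=\E[s(T)\phi(T)].
\]
Thus $s(T)=\E(S\given T)$, and so
\[
  \|S-g(T)\|^2=\|S-s(T)\|^2+\|s(T)-g(T)\|^2,
\]
both sides being infinite if $\|g(T)\|=\infty$. The same identity for $g_0$
gives $\|S-s(T)\|\le\|S-g_0(T)\|$.
\end{proof}

\subsection{Estimation for location--scale families}

Consider the model
\begin{equation}\label{eq:model}
  X=m_P(Z)+\sigma_P(Z)\eps,\qquad
  \eps\text{ independent of }Z,\quad\E\eps=0,\quad\E\eps^2=1,
\end{equation}
where $\eps$ has a positive differentiable density $p_e$ with score $\rho_e$,
both of which may depend on $P$. The conditional score then satisfies
$\rho_P(X,Z)=\rho_e(\eps)/\sigma_P(Z)$. Given estimates $\hat m$ and
$\hat\sigma>0$, let $\rho_\heps$ be the score of the residual
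$\heps:=\{X-\hat m(Z)\}/\hat\sigma(Z)$, conditionally on $D^{(n)}$. From any
estimate $\hat\rho_\heps$ of this univariate score, KS form
\[
  \hat\rho(x,z):=\frac1{\hat\sigma(z)}\,
  \hat\rho_\heps\Big(\frac{x-\hat m(z)}{\hat\sigma(z)}\Big).
\]
Write $u_m:=(\hat m-m_P)/\sigma_P$ and $u_\sigma:=(\hat\sigma-\sigma_P)/\sigma_P$,
and define the errors
\begin{align*}
  A_\rho^{(n)}&:=\|\rho_P(X,Z)-\hat\rho(X,Z)\|^2, &
  A_m^{(n)}&:=\|u_m(Z)\|^2,\\
  A_\heps^{(n)}&:=\|\rho_\heps(\heps)-\hat\rho_\heps(\heps)\|^2, &
  A_\sigma^{(n)}&:=\|u_\sigma(Z)\|^2.
\end{align*}

\begin{theorem}\label{thm:main}
Let $C_\rho,c_\sigma>0$. Suppose that each $P\in\cP$ satisfies \eqref{eq:model},
with $\rho_e$ being $C_\rho$-Lipschitz and $\inf_z\sigma_P(z)\ge c_\sigma$. Put
$\kappa_n:=\sup_z\sigma_P(z)/\hat\sigma(z)$. Then
\begin{equation}\label{eq:main}
  A_\rho^{(n)}\le\frac{\kappa_n^2}{c_\sigma^2}
  \Big\{C_\rho^2(1+\kappa_n)^2\big(A_m^{(n)}+A_\sigma^{(n)}\big)+A_\heps^{(n)}\Big\}.
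\end{equation}
In particular, if $\kappa_n=O_\cP(1)$, then
\[
  A_\rho^{(n)}=O_\cP\big(A_m^{(n)}+A_\sigma^{(n)}+A_\heps^{(n)}\big).
\]
If $\rho_e$ is known and we take $\hat\rho_\heps=\rho_e$, then both conclusions
hold with $A_\heps^{(n)}$ omitted.
\end{theorem}

Every hypothesis here, including $\kappa_n=O_\cP(1)$, is assumed in Theorem~7
of KS, so that theorem follows in full. The last sentence gives their Theorem~6.
Their Theorem~7 makes four further assumptions, which are not needed:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\eps$ is sub-Gaussian, with parameter $C_\eps$;
\item $p_e''$ exists everywhere, and $p_e'$ and $p_e''$ are bounded;
\item $\sup_z|u_m(z)|=O_\cP(1)$;
\item $\sup_z|u_\sigma(z)|\le(18\sqrt{C_\rho}\,C_\eps)^{-1}$ with probability
tending to one, uniformly over $\cP$.
\end{enumerate}
The logistic and Student $t_4$ distributions have Lipschitz scores and finite
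variance. Theorem~\ref{thm:main} therefore applies to the two heavy-tailed
heteroscedastic models that KS simulate and note to be outside their theory.

The condition on $\kappa_n$ cannot simply be deleted. Take $\eps$ Gaussian,
$\hat m=m_P$ and $\sigma_P=1$. Let $\hat\sigma(Z)$ equal $1$ or $a\in(0,1)$ with
equal probabilities, and set $\hat\rho_\heps=\rho_\heps\pm1$. For either sign,
$A_m^{(n)}+A_\sigma^{(n)}+A_\heps^{(n)}\le3/2$. By the parallelogram law, the
average of $A_\rho^{(n)}$ over the two signs is at least
$\|1/\hat\sigma(Z)\|^2\ge1/(2a^2)$, which is unbounded as $a\to0$.

\subsection{Estimation for location families}

When there is no scale to estimate, the moment conditions on $\eps$ can be
dropped too. We keep the definitions above, with $\sigma_P=\hat\sigma=1$.

\begin{theorem}\label{thm:loc}
Suppose that $X=m_P(Z)+\eps$, where $\eps$ is independent of $Z$ and has a
positive differentiable density with $C_\rho$-Lipschitz score. Then
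\[
  A_\rho^{(n)}\le C_\rho^2A_m^{(n)}+A_\heps^{(n)}.
\]
\end{theorem}

This implies Theorem~8 of KS, which additionally assumes (b) and (c).

\section{Resmoothing}\label{sec:resmooth}

Let $\tilde f$ be an estimate of the regression function $f_P$, not necessarily
continuous, and let $W\sim N(0,1)$ be independent of everything else. The
resmoothed estimate with bandwidth $h>0$ is $\hat f(x,z):=\E\tilde f(x+hW,z)$.
With all functions evaluated at $(X,Z)$, the errors of interest are
\[
  \tilde A_f^{(n)}:=\|\tilde f-f_P\|^2,\qquad
  A_f^{(n)}:=\|\hat f-f_P\|^2,\qquad
  E_f^{(n)}:=\|\hat f'-f_P'+\rho_P(\hat f-f_P)\|^2.
\]
No location--scale model is assumed in this section.

\begin{theorem}\label{thm:resmooth}
Let $J,B<\infty$, and suppose that the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $M_n:=\sup_{x,z}|\tilde f(x,z)-f_P(x,z)|=O_\cP(1)$.
\item For each $P\in\cP$ and almost every $z$, the density $p_P(\cdot\given z)$
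is positive and continuously differentiable, and
$\E[\rho_P^4(X,Z)\given Z=z]\le J$.
\item For each $P\in\cP$ and almost every $z$, $\sup_x|f_P''(x,z)|\le C_P(z)$,
where $\E C_P^2(Z)\le B$.
\end{enumerate}
Then, with $V:=16\tilde A_f^{(n)}+(JM_n^2+2B)h^4$,
\begin{equation}\label{eq:resmooth}
  A_f^{(n)}\le V,\qquad E_f^{(n)}\le 2h^{-2}V+Jh^2(4M_n^2+Bh^4).
\end{equation}
In particular, if $\tilde A_f^{(n)}=O_\cP(n^{-\alpha})$ and $h=cn^{-\gamma}$,
where $\alpha,c>0$ and $\gamma\in[\alpha/4,\alpha/2)$, then
$A_f^{(n)}=O_\cP(n^{-\alpha})$ and
$E_f^{(n)}=O_\cP(n^{2\gamma-\alpha})=o_\cP(1)$.
\end{theorem}

In place of (ii), Theorem~3 of KS assumes a uniform bound $|\rho_P'|\le C$. By
Lemma~\ref{lem:subg} this implies (ii) with $J=12C^2$, so their theorem follows.
Condition (ii) also admits light-tailed densities such as
$p(x\given z)\propto e^{-x^4}$, which KS single out as being excluded by their
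assumption.

The difficulty is that $\hat f$ uses $\tilde f$ at shifted points, whereas
$\tilde A_f^{(n)}$ measures accuracy at unshifted ones. KS handle this by a
second-order expansion in the shift, controlled through exponential moments of
the score. We instead compare fourth roots of the shifted and unshifted
densities (Lemma~\ref{lem:shift}), which produces the required $h^4$ directly.
This adapts the familiar square-root argument for differentiability in quadratic
mean \citep[Lem.~7.6]{vdv1998}; higher roots of densities are used, for example,
by \citet{ibragimov1981}.

\section{Discussion}\label{sec:disc}

The errors in Theorem~\ref{thm:main} add up because of an orthogonal
decomposition, and tail behaviour beyond the variance plays no part. Even the
Lipschitz condition serves only to supply a good predictor $g_0$ in
Lemma~\ref{lem:proj} and to bound the Fisher information $\|\rho_e(\eps)\|^2$.
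For any $L$-Lipschitz function $g_0$, the calculation in
Appendix~\ref{app:main} gives
\[
  \|S-g_0(\heps)\|\le\|\rho_e(\eps)-g_0(\eps)\|
  +\big(\|\rho_e(\eps)\|+L\kappa_n\big)\big(A_m^{(n)}+A_\sigma^{(n)}\big)^{1/2}.
\]
One can therefore treat any positive, continuously differentiable $p_e$ with
finite Fisher information by balancing these two terms. We do not know whether
the resulting rates are sharp. As in KS, bounding $A_\heps^{(n)}$ for a
particular univariate estimator is a separate problem, which we have not
addressed.

\appendix

\section{Proofs relating to Section~\ref{sec:score}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
We may assume that $\kappa_n$, $A_m^{(n)}$ and $A_\sigma^{(n)}$ are finite. Since
$\rho_e$ is Lipschitz, $\rho_e(\eps)$ is square-integrable. Its mean
$\int p_e'$ is zero, because $p_e$ and $p_e'$ are both integrable. Hence
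\begin{equation}\label{eq:fisher}
  \|\rho_e(\eps)\|\le\|\rho_e(\eps)-\rho_e(0)\|\le C_\rho\|\eps\|=C_\rho.
\end{equation}

Abbreviate $u_m(Z),u_\sigma(Z)$ to $u_m,u_\sigma$, so that
$\eps=(1+u_\sigma)\heps+u_m$. Given $Z$, the residual $\heps$ has the positive,
continuously differentiable density\footnote{The expression for this density in
Appendix~C of KS omits the Jacobian $1+u_\sigma$. We use the actual law of
$\heps$, in accordance with the definition of $\rho_\heps$ in their Section~4.1.}
$t\mapsto(1+u_\sigma)\,p_e\big((1+u_\sigma)t+u_m\big)$, whose score at
$t=\heps$ is
\[
  S=(1+u_\sigma)\rho_e(\eps)=\hat\sigma(Z)\rho_P(X,Z).
\]
This is square-integrable, by \eqref{eq:fisher} and the independence of $\eps$
and $Z$.

Now $|\eps-\heps|=|u_\sigma\eps+u_m|/(1+u_\sigma)\le\kappa_n|u_\sigma\eps+u_m|$,
and $\|u_\sigma\eps+u_m\|^2=A_\sigma^{(n)}+A_m^{(n)}$ by \eqref{eq:model}.
Therefore
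\begin{equation}\label{eq:oracle}
  \|S-\rho_e(\heps)\|
  \le\|u_\sigma\|\,\|\rho_e(\eps)\|+C_\rho\|\eps-\heps\|
  \le C_\rho(1+\kappa_n)\big(A_m^{(n)}+A_\sigma^{(n)}\big)^{1/2}.
\end{equation}
Using $\hat\sigma\ge c_\sigma/\kappa_n$, and then Lemma~\ref{lem:proj} with
$T=\heps$, $g=\hat\rho_\heps$ and $g_0=\rho_e$, we get
\[
  \frac{c_\sigma^2}{\kappa_n^2}A_\rho^{(n)}
  \le\|S-\hat\rho_\heps(\heps)\|^2
  \le\|S-\rho_e(\heps)\|^2+A_\heps^{(n)}.
\]
Together with \eqref{eq:oracle}, this is \eqref{eq:main}. If
$\hat\rho_\heps=\rho_e$, then \eqref{eq:oracle} bounds the middle term directly.
The $O_\cP$ statements follow because $C_\rho$ and $c_\sigma$ do not depend on
$P$ or $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

\begin{proof}
Here $\heps=\eps-u_m(Z)$ and $S=\rho_e(\eps)=\rho_P(X,Z)$, which is
square-integrable by Lemma~\ref{lem:subg}. Lemma~\ref{lem:proj} gives
\[
  A_\rho^{(n)}\le\|\rho_e(\eps)-\rho_e(\heps)\|^2+A_\heps^{(n)}
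  \le C_\rho^2A_m^{(n)}+A_\heps^{(n)}.\qedhere
\]
\end{proof}

\subsection{Auxiliary lemma}

The next lemma is not needed for Theorem~\ref{thm:main}, and it is not new. KS
prove sub-Gaussianity with parameter $\sqrt{2C}$ in their Theorem~4. For the
parameter $\sqrt C$, see \citet[Thms.~1.1 and~1.2]{altschuler2024} and
\citet[Lem.~4]{chewi2025}. We believe the short argument below goes back to
\citet{negrea2022}.

\begin{lemma}\label{lem:subg}
Let $X$ have a positive differentiable density $p$ on $\R$ with $C$-Lipschitz
score $\rho$. Then $\E e^{u\rho(X)}\le e^{Cu^2/2}$ for all $u\in\R$, and
$\E\rho^4(X)\le12C^2$.
\end{lemma}

\begin{proof}
As $(\log p)'$ is $C$-Lipschitz, $p(x+u)\ge p(x)\exp\{u\rho(x)-Cu^2/2\}$.
Integrating over $x$ proves the first claim. It follows that
$u^4\E\rho^4(X)/24\le\E\cosh\{u\rho(X)\}\le e^{Cu^2/2}$. Taking $u=2/\sqrt C$
gives $\E\rho^4(X)\le\frac32e^2C^2\le12C^2$.
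\end{proof}

\section{Proof of Theorem~\ref{thm:resmooth}}

\begin{proof}
We may assume that $M_n<\infty$. Put $\Delta:=\tilde f-f_P$ and
$\delta:=\hat f-f_P$, and define
\[
  R:=\tilde f(X+hW,Z)-f_P(X,Z)-hWf_P'(X,Z).
\]
By Taylor's theorem and (iii),
\begin{equation}\label{eq:R}
  |R|\le|\Delta(X+hW,Z)|+\tfrac12C_P(Z)h^2W^2.
\end{equation}
Apply Lemma~\ref{lem:shift} conditionally on $(Z,W)$, with $g=\Delta(\cdot,Z)$
and $u=hW$. Since $\E W^4=3$, we obtain
\[
  \|R\|^2\le2\big(8\tilde A_f^{(n)}+\tfrac3{32}JM_n^2h^4\big)+\tfrac32Bh^4\le V.
\]

For almost every $z$, the function $\tilde f(\cdot,z)$ grows at most
quadratically. We may therefore differentiate the Gaussian kernel under the
integral sign, which gives $h\hat f'(x,z)=\E[W\tilde f(x+hW,z)]$. Omitting the
argument $(X,Z)$, we thus have
\[
  \delta=\E(R\given X,Z),\qquad h\delta'=\E(WR\given X,Z).
\]
As $1$ and $W$ are orthonormal given $(X,Z)$, Bessel's inequality yields
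\begin{equation}\label{eq:bessel}
  \|\delta\|^2+h^2\|\delta'\|^2\le\|R\|^2\le V.
\end{equation}
In particular $A_f^{(n)}\le V$.

Next, \eqref{eq:R} gives $|\delta|\le M_n+C_P(Z)h^2/2$, so
$\E[\rho_P^4\delta^2]\le J(2M_n^2+Bh^4/2)$ by (ii) and (iii). Using
$\rho_P^2\le h^{-2}+h^2\rho_P^4$ and \eqref{eq:bessel},
\[
  E_f^{(n)}\le2\|\delta'\|^2+2h^{-2}\|\delta\|^2+2h^2\E[\rho_P^4\delta^2]
  \le2h^{-2}V+Jh^2(4M_n^2+Bh^4).
\]
This proves \eqref{eq:resmooth}. Finally, $\gamma\ge\alpha/4$ gives
$h^4=O(n^{-\alpha})$. Hence $V=O_\cP(n^{-\alpha})$ and
$h^2=h^{-2}h^4=O(n^{2\gamma-\alpha})$, and the stated rates follow, with
$n^{2\gamma-\alpha}\to0$ because $\gamma<\alpha/2$.
\end{proof}

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:shift}
Let $X$ have a positive, continuously differentiable density $p$ on $\R$ with
score $\rho$. For every measurable $g$ with $|g|\le M$ and every $u\in\R$,
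\[
  \E g^2(X+u)\le8\,\E g^2(X)+\tfrac1{32}M^2u^4\,\E\rho^4(X).
\]
\end{lemma}

\begin{proof}
Let $r:=p^{1/4}$, so that $r'=\rho r/4$. From
$r(x-u)-r(x)=-u\int_0^1r'(x-tu)\,dt$, Jensen's inequality and Tonelli's theorem,
\[
  \int\{r(x-u)-r(x)\}^4\,dx\le u^4\int r'(x)^4\,dx=\frac{u^4}{256}\,\E\rho^4(X).
\]
Also $p(x-u)\le8p(x)+8\{r(x-u)-r(x)\}^4$, since $(a+b)^4\le8a^4+8b^4$. Multiply
this by $g^2(x)$ and integrate over $x$.
\end{proof}

\end{document}
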